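\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Global solutions of the Brio system without concentration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract:} We show that the strictly hyperbolic system
\begin{align*}
\pa_t u+\pa_x\big(\tfrac{u^2+v^2}{2}\big)&=0,\\
\pa_t v+\pa_x(v(u-1))&=0
\end{align*}
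can be solved globally without $\delta$-shocks. The initial datum may be any Radon measure whose mass on $[-r,r]$ is $o(r^2)$, and this growth condition cannot be weakened to $O(r^2)$. A subsequence of the viscous approximations converges strongly to an entropy solution, which is locally in $L^4$ for $t>0$. In particular, Dirac masses in the data disappear at once. We also prove that every Riemann problem has exactly one solution made of rarefaction waves and shocks that satisfy the non-strict Lax inequalities.

\medskip

\emph{Keywords:} Conservation laws, Riemann problem, measure data, vanishing viscosity, compensated compactness, MHD.

\emph{AMS classification:} 35L65; 35L67; 76W05.

\section{Introduction}

This paper deals with the system
\begin{equation}\label{brio}
\begin{split}
\pa_t u+\pa_x\big(\tfrac{u^2+v^2}{2}\big)&=0,\\
\pa_t v+\pa_x(v(u-1))&=0,
\end{split}
\end{equation}
which Brio \cite{Brio} proposed as a model for ideal magnetohydrodynamics. We write it as $U_t+F(U)_x=0$, with $U=(u,v)$. Its characteristic speeds are distinct, but the first field is not genuinely nonlinear on the line $v=0$.

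Hayes and LeFloch \cite{HL} suggested that solutions crossing this line might have to contain Dirac masses. Kalisch and Mitrovi\'c \cite[Theorem 4.1]{KM} solved every Riemann problem with $v_1>0>v_2$, where $1$ and $2$ label the left and right states, by means of elementary waves and a compressive $\delta$-shock. They justified the $\delta$-shock with complex-valued approximations, and they observed that their solution need not be unique. Sarrico \cite{Sa1,Sa2} obtained singular solutions from a product of distributions, also for some data containing Dirac masses. Kalisch, Mitrovi\'c and Teyekpiti \cite{KMT} selected a unique singular solution by requiring its regular part to conserve $u$ and $u^2+v^2$.

Classical Riemann solutions in the half plane $v>0$ are described in \cite{HL,ZZ}. Data of small total variation are covered by the general theory of Bianchini and Bressan \cite{BB}. Liu's theorem on large Riemann problems \cite{Liu} assumes that a shock speed never equals a characteristic speed of the other family. This fails here, for instance for the jump from $(2,0)$ to $(0,0)$. We know of no earlier existence theorem for the Cauchy problem for \eqref{brio} with general large data.

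We prove two results. The main one, Theorem \ref{main}, gives a global entropy solution, as a strong limit of real viscous approximations, for every $\R^2$-valued Radon measure $U_0$ such that
\begin{equation}\label{growth}
|U_0|([-r,r])=o(r^2)\qquad\text{as } r\to\infty .
\end{equation}
This class contains all data in $L^p(\R)$, $1\le p\le\infty$, and all finite measures. No smallness and no sign condition on $v$ is imposed, and the solution is a function for every $t>0$.

The second result, Theorem \ref{riem}, says that every Riemann problem has exactly one solution made of rarefaction waves and ordinary shocks that satisfy the compressivity inequalities of \cite[Definition 4.1]{KM}. Thus the $\delta$-shock can be removed from the theorem of Kalisch and Mitrovi\'c, and removing it restores uniqueness. The non-existence statement recalled in \cite{KM,KMT} therefore needs correction: admissible shocks can cross the line $v=0$, and they may be attached to a rarefaction wave.

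We do not prove uniqueness for the general Cauchy problem, or boundedness of its solutions. Nor do we identify the viscous limit for large Riemann data with the solution of Theorem \ref{riem}.

The proof of the main theorem uses compensated compactness, as developed by Tartar \cite{Ta}, DiPerna \cite{DP} and Serre \cite{Se}. The method has been applied to homogeneous quadratic fluxes in \cite{CK,Ru,Zh}, and to unbounded solutions of the equations of elasticity in \cite{Sh}. For \eqref{brio} we have no $L^\infty$ bound. We replace it by an estimate for an interaction functional, of the kind used in \cite{LPT,GP,Tal}, and we pass from integrable data to higher integrability along the lines of Serre and Silvestre \cite{SS}. The reduction of the Young measure uses entropies supported on one side of a characteristic curve, as in \cite{Se}. All the special entropies that we need come from one explicit function, which is conformal in a complex parameter. This device is familiar from the reductions of the Benney equations \cite{GT}.

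Let us fix the notion of solution. Put $N=1+|U|$ and $A=DF$. An entropy pair is a pair $(\eta,q)$ with $\nabla q=\nabla\eta\,A$.

\begin{definition}\label{defsol}
A function $U\in L^2_{loc}(\R\times[0,\infty))$ is a weak solution of \eqref{brio} with datum $U_0$ if
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\R\big(U\varphi_t+F(U)\varphi_x\big)\,dx\,dt+\int_\R\varphi(x,0)\,dU_0(x)=0
\end{equation}
for all $\varphi\in C_c^\infty(\R^2)$. It is an entropy solution if, in addition, $U\in L^3_{loc}(\R\times(0,\infty))$ and $\eta(U)_t+q(U)_x\le0$ in $\mathcal D'(\R\times(0,\infty))$ for every $C^2$ entropy pair with $\eta$ convex and $|\nabla\eta|\le CN$.
\end{definition}

The paper is organized as follows. The entropies are constructed in Section 2, and the viscous solutions are estimated in Section 3. The main theorem is proved in Section 4. Section 5, which needs only the first formulas of Section 2, treats the Riemann problem. The Appendix shows that \eqref{growth} and the rates in the main theorem are sharp.

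\section{Entropies for the Brio system}

Define $\tau_*\in\R$ and $b\in(-1,1)$ by $v=\frac12\sinh2\tau_*$ and $b=\tanh\tau_*$, so that $v=b/(1-b^2)$. The symmetric matrix $A=\left(\begin{smallmatrix}u&v\\ v&u-1\end{smallmatrix}\right)$ has the eigenvalues and eigenvectors
\[
\lambda_1=u-\cosh^2\tau_*,\quad e_1=(-b,1),\qquad
\lambda_2=u+\sinh^2\tau_*,\quad e_2=(1,b).
\]
Write $L(\tau)=\log\cosh\tau$. The functions
\begin{equation}\label{RI}
w=\lambda_2-L(\tau_*),\qquad \zeta=e^{-\lambda_1}\sinh\tau_*
\end{equation}
satisfy $\nabla w=e_2$ and $\nabla\zeta=e^{-\lambda_1}\cosh\tau_*\,e_1$. They are Riemann invariants. Each level curve of $w$ is a graph over the $v$-axis along which $\zeta$ increases strictly, so $(w,\zeta)$ determines $U$.

A function $\eta$ is an entropy if and only if $\nabla^2\eta$ commutes with $A$, that is,
\begin{equation}\label{ent}
v(\eta_{uu}-\eta_{vv})=\eta_{uv}.
\end{equation}
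In that case $\nabla^2\eta$ has the eigenvectors $e_1,e_2$, with eigenvalues
\begin{equation}\label{eig}
a_1=\eta_{vv}-b\eta_{uv},\qquad a_2=\eta_{uu}+b\eta_{uv}.
\end{equation}
In particular $|U|^2$ is an entropy. If $|\nabla\eta|\le CN^{k-1}$ with $k\ge1$, then the flux is $O(N^{k+1})$.

Our basic function is
\[
\ell(\tau;U)=u+vs-L(\tau),\qquad s=\tanh\tau .
\]
Its derivative is
\begin{equation}\label{ltau}
\ell_\tau=v(1-s^2)-s=-\frac{(s-b)(1+bs)}{1-b^2}.
\end{equation}
Hence, on the real line, $\ell$ increases from $-\infty$ to its maximum $w$ at $\tau=\tau_*$, and then decreases to $-\infty$. With $\tau=\tau_*+y$ and $\rho=\cosh y+b\sinh y$ we have
\begin{equation}\label{gdef}
L(\tau)=L(\tau_*)+\log\rho,\qquad \ell=w-g(y),\qquad g=\log\rho-\frac{b\sinh y}{\rho},
\end{equation}
and
\[
g'(y)=\frac{\sinh y}{2\rho^2}\big((1+b)^2e^y+(1-b)^2e^{-y}\big).
\]
For real $y$, and uniformly in $b$,
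\begin{equation}\label{gest}
|g'|\ge|\tanh y|,\qquad g\le Cy^2\ \ (|y|\le1),\qquad g^2\le C|g'|\sinh^2y\ \ (|y|\ge1).
\end{equation}
The first inequality is the Cauchy--Schwarz inequality for $2\rho=(1+b)e^y+(1-b)e^{-y}$. The second follows from $\rho\ge e^{-|y|}$. The third follows from the first, together with $g\le|y|+|\sinh y|/\rho$ and $|g'|\ge e^{-|y|}|\sinh y|/\rho^2$.

The following two entropies will give the a priori estimates.

\begin{lemma}\label{HE}
There are smooth entropy pairs $(H,q_H)$ and $(E,q_E)$, and constants $c,C>0$, such that $\nabla^2H>0$ and
\[
cN\le H\le CN,\qquad |\nabla H|+|\nabla^2E|\le C,\qquad Hq_E-Eq_H\ge cN^4-C.
\]
\end{lemma}

\begin{proof}
Let $f(\xi)=\delta/(\pi(1+\delta^2\xi^2))$ with $\delta>0$ small, and let $\psi(\xi)=\int_{-\infty}^\xi f$. The vector field
\[
W(U)=\int_\R\big[\psi(\ell(\tau;U))-\psi(\ell(\tau;0))\big](1,s)\,d\tau
\]
is smooth, and its Jacobian $\int f(\ell)\,(1,s)\otimes(1,s)\,d\tau$ is symmetric. Thus $W=\nabla E_0$ for some $E_0$. This Jacobian is bounded, by the first inequality in \eqref{gest}. Since $\int f(\ell)\ell_\tau\,d\tau=0$, the function $E_0$ satisfies \eqref{ent}. So does $H_0=\pa_uE_0$, and $\nabla H_0$ is bounded.

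We claim that $H_0$ is strictly convex. We use \eqref{eig}, \eqref{ltau} and the identity $(1-b^2)/(s-b)=b+\coth y$, and integrate by parts. The eigenvalues of $\nabla^2H_0$ are
\begin{align*}
a_1&=\int f'(\ell)\,s(s-b)\,d\tau=(1-b^2)\int f(\ell)\frac{1-s^2}{(1+bs)^2}\,d\tau>0,\\
a_2&=\int f'(\ell)(1+bs)\,d\tau=-\int\coth y\;\pa_y\big[f(w-g)-f(w)\big]\,dy\\
&=2f(w)-\int\frac{f(w-g)-f(w)}{\sinh^2y}\,dy .
\end{align*}
Since $|f'|\le\delta f$, we have $f(w-r)-f(w)\le2\delta rf(w)$ for $0\le r\le1/\delta$. By \eqref{gest}, the part $|y|\le1$ of the last integral is at most $C\delta f(w)$. On each of the half lines $\pm y\ge1$ we use $r=g(y)\ge L(1)$ as the variable. By \eqref{gest}, their contribution is at most
\[
C\delta f(w)\int_{L(1)}^{1/\delta}\frac{dr}{r}+C\int_{1/\delta}^\infty f(w-r)\frac{dr}{r^2}.
\]
Now $r^{-2}\le2\pi\delta f(r)$ for $r\ge1/\delta$. Also $f*f\le2f$, because $f*f$ is the same density with $\delta/2$ in place of $\delta$. Hence $a_2\ge(2-C\delta\log\frac1\delta)f(w)$, and we fix $\delta$ so that this is positive.

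Next we find the behavior at infinity. Put $p_{1,2}=u\pm v$ and $p^+=\max(p,0)$. Substitute $\tau=k\sigma$ in $W(kU)$, $k\ge1$. The integrand is bounded by $C_U/(1+\sigma^2)$, so as $k\to\infty$,
\[
k^{-1}W(kU)\to\int_{\{u+v\operatorname{sgn}\sigma>|\sigma|\}}(1,\operatorname{sgn}\sigma)\,d\sigma=(p_1^++p_2^+,\ p_1^+-p_2^+).
\]
The convergence is locally uniform, since $W$ is Lipschitz. Set $H=2H_0-2u+C_0$ and $E=2E_0-|U|^2$. Then
\[
k^{-1}H(kU)\to\sum_j|p_j|,\qquad k^{-2}E(kU)\to\tfrac12\sum_jp_j|p_j|
\]
locally uniformly, and the gradients converge weakly-$*$ in $L^\infty_{loc}$. In particular $cN\le H\le CN$ if $C_0$ is large.

The matrices $k^{-1}A(kU)$ converge to the Jacobian of the system formed by two Burgers equations for $p_1$ and $p_2$. Passing to the limit in $\nabla q=\nabla\eta\,A$, we obtain, locally uniformly,
\[
k^{-2}q_H(kU)\to\tfrac12\sum_jp_j|p_j|,\qquad k^{-3}q_E(kU)\to\tfrac13\sum_j|p_j|^3 .
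\]
So $k^{-4}(Hq_E-Eq_H)(kU)$ converges uniformly on $|U|=1$ to
\[
\tfrac13\sum|p_j|\sum|p_j|^3-\tfrac14\Big(\sum p_j|p_j|\Big)^2\ge\tfrac1{12}\Big(\sum p_j^2\Big)^2,
\]
where we used the Cauchy--Schwarz inequality. This proves the last assertion.
\end{proof}

For compactness we need a larger family of entropies. It is obtained by inverting $\ell$ in the complex domain.

\begin{lemma}\label{conf}
The function $\ell(\cdot\,;U)$ is injective on the strip $0<\im\tau<\pi/2$, and its image contains $\Omega=\{|\im\xi|<\pi/2\}\setminus(-\infty,w]$.
\end{lemma}

\begin{proof}
The map $\tau\mapsto s$ takes the strip conformally onto the upper half plane, where $\ell=u+vs+\frac12\log(1-s)+\frac12\log(1+s)$. There $\im(d\ell/ds)<0$. Since the half plane is convex, $\ell$ is injective.

On the real $s$-axis, $\ell$ takes values in $(-\infty,w]\cup\{|\im\xi|=\pi/2\}$, and $|\ell|\to\infty$ as $s\to\pm1$ or $s\to\infty$. So the image meets the connected set $\Omega$ in a relatively open and closed subset. This subset is not empty, since $\ell(\tau_*+iy)=w+\frac12(1+b^2)y^2+O(y^3)$.
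\end{proof}

For $\xi\in\Omega$, let $\tau_\xi(U)$ be the root of $\ell(\tau;U)=\xi$ in the strip, and put
\[
\kappa_\xi=\xi\tau_\xi+G(\tau_\xi)-v,\qquad G(\tau)=\int_0^\tau L .
\]
When $0<|\im\xi|<\pi/2$, these functions are defined for all $U$. They are smooth in $U$ and holomorphic in $\xi$.

\begin{lemma}\label{fam}
Let $0<|\im\xi|<\pi/2$.

{\bf a)} $(\tau_\xi,\kappa_\xi)$ is a complex-valued entropy pair, and $|\tau_\xi|\le CN$, $|\kappa_\xi|\le CN^2$, uniformly for bounded $\xi$.

{\bf b)} $|\nabla\tau_\xi|\le C_\xi$, and there is a convex entropy $\eta_\xi$ such that $|\nabla\eta_\xi|\le C_\xi N$ and $|\nabla^2\tau_\xi(Y,Y)|\le\nabla^2\eta_\xi(Y,Y)$ for all $Y\in\R^2$.
\end{lemma}

\begin{proof}
{\bf a)} Write $\tau=\tau_\xi$. Implicit differentiation gives
\begin{equation}\label{dtau}
\nabla\tau=-\frac{(1,s)}{\ell_\tau}=-\pa_\xi\big(\tau,L(\tau)\big).
\end{equation}
By \eqref{ltau} and $\xi+L(\tau)=u+vs$, we get $\nabla\tau\,A=(u+vs)\nabla\tau-(0,1)=\nabla\kappa_\xi$. If $|\re\tau|\ge1$, then $|s|\le2$ and $|\re\tau|-1\le\re L(\tau)\le|u|+2|v|+|\xi|$. Moreover $|G(\tau)|\le C(1+|\tau|^2)$ in the strip. The bounds follow.

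{\bf b)} Both $\tau$ and $L(\tau)$ have imaginary parts in $(-\pi/2,\pi/2)$. By the interior estimates for harmonic functions, their first and second $\xi$-derivatives are bounded independently of $U$. So $\nabla\tau$ is bounded.

Let $S=\int_0^{\tau_\xi}(\ell(\tau';U)-\xi)\,d\tau'$. Then
\[
\pa_\xi S=-\tau,\qquad\nabla S=(\tau,L(\tau)),\qquad\nabla^2S=-\frac{(1,s)\otimes(1,s)}{\ell_\tau}.
\]
Thus $v(S_{uu}-S_{vv})-S_{uv}=-1$, so $\im S$ is an entropy, with bounded gradient. By \eqref{eig}, the Hessians of $\im S$ and of $\tau$ have the eigenvalues $\im\alpha_j$ and $-\pa_\xi\alpha_j$, respectively, where
\[
\alpha_1=S_{vv}-bS_{uv}=\frac{(1-b^2)s}{1+bs},\qquad
\alpha_2=S_{uu}+bS_{uv}=-\pa_\xi\big(\tau+bL(\tau)\big).
\]
We have just seen that $\alpha_2$ and $\pa_\xi\alpha_2$ are bounded. The function $\im\alpha_1$ is positive and harmonic in $\xi$, so Harnack's inequality gives $|\pa_\xi\alpha_1|\le C_\xi\im\alpha_1$. Hence $\eta_\xi=C(\im S+C|U|^2)$ has the required properties for large $C$.
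\end{proof}

Finally, we let $\xi$ approach the real axis. For real $\xi<w$, let $\tau_-<\tau_+$ be the two real roots of $\ell=\xi$. Since $\ell_\tau(\tau_-)>0>\ell_\tau(\tau_+)$, local inversion and Lemma \ref{conf} show that $\tau_{\xi\pm i0}=\tau_\mp$. For $\xi=w$, both limits equal $\tau_*$, because $g$ is locally the square of a conformal map that is real on the real axis. For $\xi>w$, both limits equal $\tau_\xi$. For real $\xi$ we define
\begin{align*}
\eta^+_\xi&=\tau_{\xi-i0}-\tau_{\xi+i0},& q^+_\xi&=\kappa_{\xi-i0}-\kappa_{\xi+i0},\\
\eta^-_\xi&=\im\tau_{\xi+i0},& q^-_\xi&=\im\kappa_{\xi+i0}.
\end{align*}
Then $\eta^\pm_\xi>0$ where $\pm(w-\xi)>0$, and $\eta_\xi^\pm=q_\xi^\pm=0$ elsewhere. Let $\theta_\xi=q_\xi^\pm/\eta_\xi^\pm$ on the set $\pm(w-\xi)>0$.

\begin{lemma}\label{theta}
Uniformly in $U$, as $\xi-w\to0$,
\[
\theta_\xi=\lambda_2+\gamma\,(\xi-w)+O(|\xi-w|^{3/2}),\qquad
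\gamma=\frac{2+6b^2}{3(1+b^2)^2}\ge\frac23 .
\]
\end{lemma}

\begin{proof}
The number $\theta_\xi-\xi$ is the mean value of $L$ on the segment from $\tau_-$ to $\tau_+$ if $\xi<w$, and from $\overline{\tau_\xi}$ to $\tau_\xi$ if $\xi>w$. Put $r=w-\xi$. For small $r$, the endpoints correspond to the two small roots of $g(y)=r$. Uniformly for $|b|\le1$ and complex $y$ near $0$, \eqref{gdef} gives
\[
g=\tfrac12(1+b^2)y^2-\tfrac23b^3y^3+O(y^4),\qquad
\log\rho=by+\tfrac12(1-b^2)y^2+O(y^3).
\]
The roots are $\pm h+\frac{2b^3}{3(1+b^2)}h^2+O(|r|^{3/2})$, where $h^2=2r/(1+b^2)$. Therefore
\[
\theta_\xi=w-r+L(\tau_*)+\Big(\frac{2b^4}{3(1+b^2)}+\frac{1-b^2}{6}\Big)h^2+O(|r|^{3/2}),
\]
which equals $\lambda_2-\gamma r+O(|r|^{3/2})$.
\end{proof}

\section{Viscous approximations for the Brio system}

We consider
\begin{equation}\label{visc}
U_t+F(U)_x=\eps U_{xx},\qquad 0<\eps\le1 .
\end{equation}
A function is called \emph{regular} if it is smooth and bounded together with all its derivatives. For regular data, the usual contraction argument gives a unique local regular solution, which continues as long as it remains bounded. It satisfies
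\begin{equation}\label{bal}
\eta_t+q_x=\eps\eta_{xx}-\mu_\eta,\qquad\mu_\eta=\eps\nabla^2\eta(U_x,U_x),
\end{equation}
for every $C^2$ entropy pair. For $r\ge1$, put
\[
\omega_r(x)=\frac1{\cosh(x/r)},\qquad I_k(t)=r^{-k-1}\int_\R N(x,t)^k\,\omega_r(x)\,dx .
\]

\begin{lemma}\label{apriori}
There are absolute constants $T_0\in(0,1]$ and $C$ with the following property. Let $U$ be a regular solution of \eqref{visc} on $\R\times[0,T]$, where $T\le T_0$. Suppose that, for some $R\ge1$,
\[
\int_{-r}^rN(x,0)\,dx\le r^2\qquad\text{for all } r\ge R .
\]
Then, for $r\ge R$ and $0<t\le T$,
\[
I_1(t)\le C,\qquad I_2(t)+\int_t^TI_4\,dt'\le Ct^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_r$, so that $|\omega'|+|\omega''|\le2\omega/r$. If $|\nabla\eta|\le CN^{k-1}$, then \eqref{bal} gives
\begin{equation}\label{wbal}
\Big|\frac d{dt}\int\eta\,\omega+\int\mu_\eta\,\omega\Big|\le Cr^{k+1}I_{k+1}.
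\end{equation}
Assume for the moment that $T\le1$ and
\begin{equation}\label{boot}
\sup_{r\ge R}\int_0^TI_2\,dt\le1 .
\end{equation}
The hypothesis implies $I_1(0)\le C$. So \eqref{wbal} with $\eta=H$ yields
\begin{equation}\label{mass}
\sup_{[0,T]}I_1+r^{-2}\int_0^T\!\!\int\mu_H\,\omega\le C .
\end{equation}

Introduce the finite number
\[
Z=1+\sup_{r\ge R}\ \sup_{0<t<T}\ t^{1/2}\int_t^TI_4\,dt' .
\]
H\"older's inequality and \eqref{mass} give $I_2\le CI_4^{1/3}$ and $I_3\le CI_4^{2/3}$. Hence
\[
\int_{t/2}^tI_2\,dt'\le CZ^{1/3}t^{1/2},\qquad\int_{t/2}^TI_3\,dt'\le CZ^{2/3}t^{-1/3}.
\]
Choose a time in $(t/2,t)$ at which $I_2\le CZ^{1/3}t^{-1/2}$, and integrate \eqref{wbal} with $\eta=1+|U|^2$ from that time. We find
\begin{equation}\label{energy}
\sup_{[t,T]}I_2+\int_t^TI_3\,dt'+\frac{\eps}{r^3}\int_t^T\!\!\int|U_x|^2\omega\le CZ^{2/3}t^{-1/2}.
\end{equation}

For $\eta=H$ and $\eta=E$, write \eqref{bal} as $(\omega\eta)_t+(j_\eta)_x=m_\eta$, where
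\[
j_\eta=\omega q_\eta-\eps\omega\eta_x+\eps\omega'\eta,\qquad
m_\eta=\omega'q_\eta+\eps\omega''\eta-\omega\mu_\eta .
\]
The functional $J(t)=\iint_{x'<x}(\omega H)(x',t)\,(\omega E)(x,t)\,dx'dx$ satisfies
\begin{align*}
J'={}&\int\omega^2\big[Hq_E-Eq_H-\eps(HE_x-EH_x)\big]\,dx\\
&+\iint_{x'<x}\big[m_H(x')(\omega E)(x)+(\omega H)(x')m_E(x)\big]\,dx'dx .
\end{align*}
By Lemma \ref{HE}, $|HE_x-EH_x|\le CN^2|U_x|$. So the bracket in the first line is at least $\frac c2N^4-C-C\eps^2|U_x|^2$.

Put $B=Z^{2/3}t^{-1/2}$. By \eqref{boot}--\eqref{energy}, on the interval $[t,T]$ we have $\|\omega H\|_{L^1}\le Cr^2$ and $\|\omega E\|_{L^1}\le Cr^3B$. Since $\mu_H\ge0$ and $|\mu_E|\le C\eps|U_x|^2$, the same estimates give
\[
\int_t^T\|m_H\|_{L^1}\,dt'\le Cr^2,\qquad\int_t^T\|m_E\|_{L^1}\,dt'\le Cr^3B .
\]
Integrating $J'$ over $[t,T]$, we conclude that
\[
\int_t^T\!\!\int N^4\omega_r^2\le Cr^5Z^{2/3}t^{-1/2}\qquad(r\ge R).
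\]
Since $\omega_r\le\omega_{2r}^2$, this gives $Z\le CZ^{2/3}$, and so $Z\le C$. The stated estimates follow from \eqref{mass} and \eqref{energy}.

In particular, \eqref{boot} implies that its own left side is at most $C\sqrt T$. That side is continuous in $T$ and vanishes at $T=0$. If $C\sqrt{T_0}<1$, then \eqref{boot} holds for all $T\le T_0$, by continuity.
\end{proof}

Let $U_0$ satisfy \eqref{growth}. We take any regular data $U_0^\eps$ such that
\begin{equation}\label{data}
U_0^\eps\to U_0\ \text{ in }\mathcal D'(\R),\qquad
\lim_{r\to\infty}\ \sup_\eps\ r^{-2}\int_{-r}^r|U_0^\eps|\,dx=0 .
\end{equation}
For example, one may mollify, at scale $\eps$, the restriction of $U_0$ to $[-1/\eps,1/\eps]$.

\begin{prop}\label{bounds}
The solution $U^\eps$ of \eqref{visc} with datum $U_0^\eps$ exists for all $t\ge0$. For all $R,T>0$ there is a constant $C$, independent of $\eps$, such that for $0<t\le T$,
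\begin{equation}\label{est}
\begin{gathered}
\int_{-R}^R|U^\eps(x,t)|\,dx\le C,\\
\int_{-R}^R|U^\eps(x,t)|^2dx+\int_t^T\!\!\int_{-R}^R|U^\eps|^4\,dx\,dt'\le Ct^{-1/2}.
\end{gathered}
\end{equation}
Moreover, $U^\eps$ is bounded in $L^p_{loc}(\R\times[0,\infty))$ for every $p<3$.
\end{prop}

\begin{proof}
Given $T$, let $k=\max(1,T/T_0)$. By \eqref{data}, $\int_{-r}^r(1+|U_0^\eps|)\,dx\le r^2/k$ for all $\eps$ and all sufficiently large $r$. The function $U^\eps(kx,kt)$ solves \eqref{visc} with viscosity $\eps/k$, and its datum satisfies the hypothesis of Lemma \ref{apriori}. This gives \eqref{est} as long as the solution exists.

Suppose that, for some $\eps$, the maximal time $T^*$ is finite. Since $U_0^\eps$ is bounded, the preceding argument applies uniformly to all its translates. Thus $\sup_y\int_y^{y+1}|U^\eps|^2dx$ is bounded on $[T^*/2,T^*)$. On bounded time intervals, the heat kernel $K$ satisfies $\sum_{j\in\mathbb Z}\|K_x(\cdot,t)\|_{L^2(j,j+1)}\le C_\eps t^{-3/4}$. Duhamel's formula then gives
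\[
\|U^\eps(t)\|_\infty\le\|U^\eps(t_1)\|_\infty+C_\eps\int_{t_1}^t(t-t')^{-3/4}\big(1+\|U^\eps(t')\|_\infty\big)\,dt'
\]
for $T^*/2\le t_1<t<T^*$. Taking $t_1$ close to $T^*$, we see that $U^\eps$ stays bounded, a contradiction.

Finally, interpolation in \eqref{est} gives $\int_{t/2}^{t}\int_{-R}^R|U^\eps|^p\le Ct^{(3-p)/2}$ for $1\le p\le4$. For $p<3$, these bounds can be summed over dyadic intervals.
\end{proof}

\section{Entropy solutions for the Brio system}

We use the following form of the div--curl lemma, due to Conti, Dolzmann and M\"uller \cite{CDM}. Let $Y_n\rightharpoonup Y$ and $Y_n'\rightharpoonup Y'$ weakly in $L^2$ on a bounded Lipschitz domain. Suppose that $\operatorname{div}Y_n$ and $\operatorname{curl}Y'_n$ converge in $W^{-1,1}$, the dual of $W_0^{1,\infty}$, and that $Y_n\cdot Y_n'$ is equi-integrable. Then $Y_n\cdot Y_n'\rightharpoonup Y\cdot Y'$ weakly in $L^1$.

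This leads to Tartar's relation
\begin{equation}\label{tartar}
\av{\eta\tilde q-\tilde\eta q}=\av\eta\av{\tilde q}-\av{\tilde\eta}\av q,
\end{equation}
where the brackets denote integration against a Young measure. We first solve this equation.

\begin{lemma}\label{dirac}
Let $\nu$ be a probability measure on $\R^2$ with $\av{N^3}<\infty$. Suppose that \eqref{tartar} holds for any two pairs taken from $(v,v(u-1))$ and the real and imaginary parts of $(\tau_\xi,\kappa_\xi)$, where $\xi$ runs through a dense subset of $\{0<|\im\xi|<\pi/2\}$. Then $\nu$ is a Dirac mass.
\end{lemma}

\begin{proof}
By Lemma \ref{fam} a), dominated convergence and bilinearity, \eqref{tartar} extends to the boundary values for real $\xi$, and thus to the pairs $(\eta^\pm_\xi,q_\xi^\pm)$.

We first show that $w$ is constant on the support of $\nu$. Let $w_1$ and $w_2$ be its infimum and supremum there, possibly infinite, and suppose that $w_1<w_2$. Then $\av{\eta_\xi^\pm}>0$ for $\xi\in(w_1,w_2)$. If $w_1<\xi\le\xi'<w_2$, the pairs $(\eta_\xi^-,q_\xi^-)$ and $(\eta^+_{\xi'},q^+_{\xi'})$ are nonzero on disjoint sets. So \eqref{tartar} gives
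\[
\av{q_\xi^-}/\av{\eta_\xi^-}=\av{q^+_{\xi'}}/\av{\eta^+_{\xi'}}.
\]
It follows that all these quotients are equal to one constant. The right side of \eqref{tartar} therefore vanishes for any two of the pairs. In particular, for $w_1<\xi<\xi'<w_2$,
\begin{equation}\label{two}
\av{\eta^+_\xi q^-_{\xi'}-\eta^-_{\xi'}q^+_\xi}=0,\qquad
\av{\eta^+_\xi q^+_{\xi'}-\eta^+_{\xi'}q^+_\xi}=0 .
\end{equation}

The first integrand equals $\eta^+_\xi\eta^-_{\xi'}(\theta_{\xi'}-\theta_\xi)$ on $\{\xi<w<\xi'\}$, and it vanishes elsewhere. By Lemma \ref{theta}, it is positive on that set when $\xi'-\xi$ is less than an absolute constant. Hence $\nu\{w_1<w<w_2\}=0$. Consequently $w_2$ is finite and $\nu\{w=w_2\}>0$.

Now take $\xi=w_2-2r$ and $\xi'=w_2-r$, with $r>0$ small. The second integrand in \eqref{two} vanishes on $\{w\le w_1\}$. On $\{w=w_2\}$ it equals
\[
\eta^+_\xi\eta^+_{\xi'}\big(\gamma r+O(r^{3/2})\big)>0 .
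\]
This contradicts \eqref{two}.

Thus $\nu$ is carried by a curve $w=w_0$, which we parametrize by $\tau_*$. On this curve, $\tau_{w_0+i0}=\tau_*$ and $\kappa:=\kappa_{w_0+i0}=w_0\tau_*+G(\tau_*)-v$. Put $D(y)=\cosh2y$ and $\lambda(y)=w_0+L(y)-D(y)$, so that $\lambda_1=\lambda(\tau_*)$. Along the curve,
\[
dv=D\,d\tau_*,\qquad d\kappa=\lambda\,d\tau_*,\qquad d(v(u-1))=\lambda D\,d\tau_* .
\]
Let $[\,\cdot\,]$ denote the difference of the values at two points of the curve, and let $I$ be the parameter interval between them. Then
\[
[\tau_*][v(u-1)]-[v][\kappa]=\frac12\int_I\!\int_I\big(\lambda(y)-\lambda(y')\big)\big(D(y)-D(y')\big)\,dy\,dy' .
\]
This is negative for distinct points, since $\lambda$ decreases strictly and $D$ increases strictly with $|y|$. But \eqref{tartar} says that the integral of the left side against $\nu\otimes\nu$ is zero. So $\nu$ is a Dirac mass.
\end{proof}

We are now ready for the main result.

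\begin{thm}\label{main}
Let $U_0$ be an $\R^2$-valued Radon measure satisfying \eqref{growth}, and let $U^\eps$ solve \eqref{visc} with regular data satisfying \eqref{data}. Every sequence $\eps\to0$ has a subsequence along which $U^\eps$ converges to a function $U$ almost everywhere, in $L^p_{loc}(\R\times(0,\infty))$ for $p<4$, and in $L^p_{loc}(\R\times[0,\infty))$ for $p<3$. The limit has the following properties.

{\bf a)} $U$ is a global entropy solution of \eqref{brio} with datum $U_0$.

{\bf b)} $U$ satisfies the estimates \eqref{est}. In particular, $U(\cdot,t)\in L^2_{loc}(\R)$ for every $t>0$, and $U\in L^4_{loc}(\R\times(0,\infty))$.

{\bf c)} If $U_0^\eps\to U_0$ in $L^1_{loc}(\R)$, then
\[
\int_0^\infty\!\!\int_\R\big(\eta(U)\varphi_t+q(U)\varphi_x\big)\,dx\,dt+\int_\R\eta(U_0)\varphi(x,0)\,dx\ge0
\]
for all $0\le\varphi\in C_c^\infty(\R^2)$ and all convex $C^2$ entropies with bounded gradient, among them the strictly convex entropy $H$.
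\end{thm}

\begin{proof}
We work at first on relatively compact rectangles in $\R\times(0,\infty)$, where $U^\eps$ is bounded in $L^4$. Let $\eta$ be a convex entropy with $|\nabla\eta|\le CN$. Its flux is $O(N^3)$, so testing \eqref{bal} with a cutoff function shows that $\mu_\eta$ is locally bounded in $L^1$. We apply this to $|U|^2$ and to the entropies $\eta_\xi$ of Lemma \ref{fam}. It follows that $\eps|U_x^\eps|^2$ and $\eps\nabla^2\tau_\xi(U^\eps_x,U^\eps_x)$ are locally bounded in $L^1$.

Let $(\eta,q)$ be any of the pairs in Lemma \ref{dirac}. Since $\nabla\eta$ is bounded, $\eps\eta(U^\eps)_x\to0$ in $L^2$. Bounded subsets of $L^1$ are precompact in $W^{-1,1}$. By \eqref{bal}, the family $\eta(U^\eps)_t+q(U^\eps)_x$ is therefore precompact in $W^{-1,1}$. Furthermore, $|\eta|\le CN$ and $|q|\le CN^2$. So $(\eta,q)(U^\eps)$ is bounded in $L^2$. For any two such pairs, $\eta\tilde q-\tilde\eta q$ is bounded in $L^{4/3}$, and hence is equi-integrable.

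Choose a subsequence that generates a Young measure $\nu_{x,t}$. This measure has finite fourth moments almost everywhere, and it represents the weak limits of all continuous functions that are $O(N^3)$; see \cite{Ba}. Fix a countable dense set of parameters $\xi$. The div--curl lemma, applied to $(\eta,q)$ and $(\tilde q,-\tilde\eta)$, shows that $\nu_{x,t}$ satisfies the hypotheses of Lemma \ref{dirac} for almost every $(x,t)$. So $\nu_{x,t}=\delta_{U(x,t)}$, and $U^\eps\to U$ locally in measure. A further subsequence converges almost everywhere. Convergence in the stated $L^p$ spaces follows from Proposition \ref{bounds}.

Convergence in $L^2_{loc}$ up to $t=0$ allows us to pass to the limit in the weak form of \eqref{visc}, which gives \eqref{weak}. For the same reason we may pass to the limit in \eqref{bal} for the entropies in c), whose fluxes are $O(N^2)$. Convergence in $L^3_{loc}$ for $t>0$ gives the entropy inequalities in a). Finally, Fatou's lemma gives \eqref{est} for almost every $t$. By \eqref{weak}, $U$ has a representative that is continuous in time with values in $\mathcal D'(\R)$, and for it the estimates hold at every $t>0$.
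\end{proof}

In particular, no $\delta$-shock of nonzero amplitude is a distributional limit of these viscous solutions.

\section{The Riemann problem and the uniqueness issue}

In this section, $U_0=U_1=(u_1,v_1)$ for $x<0$ and $U_0=U_2=(u_2,v_2)$ for $x>0$.

\begin{definition}\label{lax}
A Lax solution is a weak solution $U=U(x/t)$ that consists of finitely many constant states, centered rarefaction waves and jumps. Each jump, with speed $\sigma$, left state $U_-$ and right state $U_+$, must satisfy
\begin{equation}\label{laxineq}
\lambda_i(U_+)\le\sigma\le\lambda_i(U_-)\qquad\text{for } i=1\text{ or } i=2 .
\end{equation}
\end{definition}

These are the inequalities imposed on $\delta$-shocks in \cite{KM}. They allow $v$ to change sign. For example, the jump from $(1,\frac13)$ to $(0,-\frac53)$ with speed $-\frac56$ satisfies the Rankine--Hugoniot conditions, and it satisfies \eqref{laxineq} strictly with $i=1$.

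We begin with the Rankine--Hugoniot conditions for a fixed speed $\sigma$. Put $F_\sigma(U)=F(U)-\sigma U$ and
\[
\cP_\sigma=\{\lambda_1\ge\sigma\},\qquad\cS_\sigma=\{\lambda_1\le\sigma\le\lambda_2\},\qquad\cN_\sigma=\{\lambda_2\le\sigma\},
\]
and let $\cS_\sigma^+=\cS_\sigma\cap\{v\ge0\}$. With $X=u-\sigma$, $\varrho=(X^2+v^2)^{1/2}$ and $\beta=v(X-1)$, we have $F_\sigma=(\frac12(\varrho^2-\sigma^2),\beta)$. The counterclockwise tangent $\mathbf t=(-v,X)$ to a circle $\varrho=\text{const}$ satisfies
\begin{gather*}
\mathbf t\cdot\nabla\beta=(\lambda_1-\sigma)(\lambda_2-\sigma)=2X^2-X-\varrho^2,\\
\mathbf t\cdot e_2=b(\lambda_1-\sigma),\qquad\mathbf t\cdot e_1=\lambda_2-\sigma .
\end{gather*}
Let $X_1>0\ge X_2$ be the roots of the quadratic, so that $X_1+X_2=\frac12$. The circle meets $\cP_\sigma$, $\cS_\sigma$ and $\cN_\sigma$ where $X\ge X_1$, $X_2\le X\le X_1$ and $X\le X_2$, respectively. It meets $\cP_\sigma$ if and only if $\varrho\ge1$.

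Let $\beta_1(\varrho)\ge0$ be the maximum of $\beta$ on the upper half circle, and let $\beta_2(\varrho)$ be the maximum of $|\beta|$. The reflection $X\mapsto-X$ shows that $\beta_2>\beta_1$ for $\varrho>0$. The formulas above give the following facts.

\begin{itemize}
\item[(i)] $F_\sigma$ is injective on each of $\cP_\sigma$, $\cS^+_\sigma$ and $\cN_\sigma$. On $\cP_\sigma$ we have $|\beta|\le\beta_1$.
\item[(ii)] Along the arc in $\cS_\sigma^+$, traversed counterclockwise, $\beta$ decreases from $\beta_1$ to $-\beta_2$, while $w$ decreases and $\zeta$ increases.
\end{itemize}

\begin{lemma}\label{order}
Let $M\in\cS_\sigma$ and $V\in\cP_\sigma\cup\cN_\sigma$ be distinct, with $F_\sigma(M)=F_\sigma(V)$.

{\bf a)} If $V\in\cP_\sigma$, then $u(M)<u(V)$ and $|v(M)|>|v(V)|$. If $V\in\cN_\sigma$, then $u(M)>u(V)$, and $|v(M)|>|v(V)|$ unless both vanish.

{\bf b)} If $v(M)>0$, then $e_2(M)\cdot(M-V)>0$, while $e_1(M)\cdot(M-V)$ is positive for $V\in\cP_\sigma$ and negative for $V\in\cN_\sigma$.
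\end{lemma}

\begin{proof}
{\bf a)} If $V\in\cP_\sigma$, then $M\notin\cP_\sigma$ by (i). Thus $-X_1<X(M)<X_1\le X(V)$, and we use the equality of the radii. If $V\in\cN_\sigma$, then $X(V)\le X_2<X(M)\le X_1$. Thus $|X(M)-1|<|X(V)-1|$, and we use the equality of the values of $\beta$.

{\bf b)} Since $F$ is quadratic, $M-V$ is an eigenvector of $A$ at the midpoint of $M$ and $V$. Let $\bar b$ be the value of $b$ there. By a), $0<\bar b<b(M)$, and $M-V$ is a positive multiple of $(-\bar b,1)$ in the first case and of $(1,\bar b)$ in the second. The signs follow.
\end{proof}

Next we introduce the rarefaction waves issuing from the data. Put $\sigma_*=w(U_1)-1$. Let $V_1(\sigma)=U_1$ for $\sigma\le\lambda_1(U_1)$. For $\lambda_1(U_1)\le\sigma\le\sigma_*$, let $V_1(\sigma)$ be the point with $w=w(U_1)$, $\lambda_1=\sigma$ and $vv_1\ge0$. This wave ends at $V_1(\sigma_*)=(\sigma_*+1,0)$, where $\lambda_1$ is maximal on the curve. Let $V_2(\sigma)=U_2$ for $\sigma\ge\lambda_2(U_2)$. For smaller $\sigma$, let $V_2(\sigma)$ be the point with $\zeta=\zeta(U_2)$ and $\lambda_2=\sigma$.

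Then $V_1(\sigma)\in\cP_\sigma$ and $V_2(\sigma)\in\cN_\sigma$. Both $u(V_1)$ and $u(V_2)$ are nondecreasing, $|v(V_1)|$ is nonincreasing, and $|v(V_2)|$ is nondecreasing. Inside a rarefaction wave with $v\ne0$, the monotonicity is strict. The functions $c_j(\sigma)=F_\sigma(V_j(\sigma))$ satisfy $c_j'=-V_j$.

Let $M_j(\sigma)$ be the point of $\cS_\sigma^+$ with $F_\sigma(M_j(\sigma))=c_j(\sigma)$, when there is one. By (ii), it exists if and only if $\beta\le\beta_1(\varrho)$ at $V_j(\sigma)$. It is unique, and hence continuous on its domain.

\begin{lemma}\label{curves}
{\bf a)} $M_1$ is defined for all $\sigma\le\sigma_*$. Along it, $\zeta$ is strictly decreasing and $w$ is nondecreasing, and $\zeta\to\infty$ as $\sigma\to-\infty$.

{\bf b)} If $M_2$ is defined at some point, it is defined for all larger $\sigma$. Along it, $w$ is strictly increasing and $\zeta$ is nondecreasing, and $w\to\infty$ as $\sigma\to\infty$.
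\end{lemma}

\begin{proof}
Where $\lambda_1(M_j)<\sigma<\lambda_2(M_j)$, the implicit function theorem gives
\begin{equation}\label{ode}
(A(M_j)-\sigma)M_j'=M_j-V_j .
\end{equation}
Suppose also that $v(M_j)>0$, and take scalar products with $e_1$ and $e_2$. Lemma \ref{order} b) gives $\zeta'<0<w'$ for $j=1$, and $\zeta'>0$, $w'>0$ for $j=2$.

{\bf a)} $M_1$ exists by (i). Where $M_1=V_1$, it follows the rarefaction wave in $v\ge0$, so $w$ is constant and $\zeta$ decreases strictly. Elsewhere, $M_1\notin\cP_\sigma$ by (i), $M_1\notin\cN_\sigma$ since $\beta_1<\beta_2$, and $v(M_1)>0$ by Lemma \ref{order}. So the preceding calculation applies. As $\sigma\to-\infty$, we have $\varrho\to\infty$, $v(M_1)^2\ge\varrho^2-X_1^2\to\infty$ and $\lambda_1(M_1)\le\sigma$. Hence $\zeta\to\infty$ by \eqref{RI}.

{\bf b)} Suppose first that $v_2\ge0$. Then $\beta\le0$ at $V_2$, so $M_2$ always exists. For $\sigma\le\lambda_2(U_2)$ we have $M_2=V_2$, so $\zeta$ is constant and $w$ increases strictly. If $v_2=0$, then $M_2=(2\sigma-u_2,0)$ for $u_2\le\sigma\le u_2+1$, and the same is true there. For all other $\sigma$ we have $-\beta_2<\beta<\beta_1$, and the calculation above applies.

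Suppose now that $v_2<0$. Then $\beta>0$ at $V_2$. Let $\phi(\sigma)$ be the value of $\beta_1(\varrho)-\beta$ at $V_2(\sigma)$. At a zero of $\phi$, the point $M=M_2(\sigma)$ has $v>0$ and $\lambda_1=\sigma$. At this point $d\beta_1/d(\varrho^2/2)=(X-1)/v=b$ and $v=bX$. Using $c_2'=-V_2$ and Lemma \ref{order} b), we get
\[
\phi'=b(M)\big(\sigma-u(V_2)\big)+v(V_2)=e_1(M)\cdot(V_2-M)>0 .
\]
Thus $\phi>0$ to the right of any point at which $\phi\ge0$, and the calculation above applies there.

Finally, \eqref{RI} gives $w\ge\frac12(u+\lambda_2)$. So $w(M_2)\ge\frac12(u_2+\sigma)$ for large $\sigma$.
\end{proof}

\begin{thm}\label{riem}
For arbitrary $U_1,U_2\in\R^2$, the Riemann problem for \eqref{brio} has exactly one Lax solution. It is bounded, it has at most two jumps, and it satisfies the entropy inequality for every convex $C^2$ entropy.
\end{thm}

\begin{proof}
\emph{Step 1. The form of a solution.} Let $U(\xi)$ be a Lax solution. Let $(-\infty,\sigma_1)$ be the largest such interval on which $\lambda_1(U(\xi))\ge\xi$, and let $(\sigma_2,\infty)$ be the largest such interval on which $\lambda_2(U(\xi))\le\xi$. Then $\sigma_1\le\sigma_2$. By (i), there are no jumps in these intervals. So $U=V_1$ on the first, $U=V_2$ on the second, and $\sigma_1\le\sigma_*$.

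Immediately to the right of $\sigma_1$ we have $\lambda_1(U(\xi))<\xi$. This inequality persists as $\xi$ increases. Indeed, it is preserved by constant states and $2$-rarefactions, and it prevents a $1$-rarefaction from starting. It also forces $i=2$ in \eqref{laxineq}, so that $\lambda_1(U_+)<\sigma$ after a jump. In the same way, $\lambda_2(U(\xi))>\xi$ for all $\xi<\sigma_2$. Hence no wave occurs in $(\sigma_1,\sigma_2)$, and
\begin{equation}\label{form}
U(\xi)=\begin{cases}V_1(\xi),&\xi<\sigma_1,\\ M,&\sigma_1<\xi<\sigma_2,\\ V_2(\xi),&\xi>\sigma_2,\end{cases}
\end{equation}
where
\begin{equation}\label{cond}
\lambda_1(M)\le\sigma_1\le\sigma_2\le\lambda_2(M),\qquad F_{\sigma_j}(M)=c_j(\sigma_j)\quad(j=1,2).
\end{equation}
If $\sigma_1=\sigma_2$, we take $M=M_1(\sigma_1)$, and \eqref{cond} still holds. Conversely, \eqref{form} and \eqref{cond} always define a Lax solution.

\emph{Step 2. The data determine the half plane of $M$.} Write $c_1-c_2=(D_u,D_v)$ on $(-\infty,\sigma_*]$. We have $D_u'=u(V_2)-u(V_1)\le-1$. Let $\sigma_0$ be the zero of $D_u$ if there is one, and let $\sigma_0=\sigma_*$ otherwise. By the symmetry $v\mapsto-v$, we may assume that $D_v(\sigma_0)\ge0$.

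For any solution, and for $\sigma_1\le\sigma\le\min(\sigma_2,\sigma_*)$, \eqref{cond} gives
\begin{equation}\label{D}
(D_u,D_v)(\sigma)=\int_{\sigma_1}^\sigma(M-V_1)\,d\sigma'+\int_\sigma^{\sigma_2}(M-V_2)\,d\sigma' .
\end{equation}
By Lemma \ref{order} a) and the monotonicity of the $V_j$, we have $u(V_2)\le u(M)\le u(V_1)$ in these integrals. So $D_u(\sigma_1)\ge0$, and $D_u(\sigma_2)\le0$ if $\sigma_2\le\sigma_*$. Therefore $\sigma_1\le\sigma_0\le\sigma_2$.

Suppose that $v(M)<0$, so that $\sigma_1<\sigma_2$. Then $|v(V_j)|<|v(M)|$ in the interior of both intervals of integration. This follows from Lemma \ref{order} a) if $M\ne V_j(\sigma_j)$, and from strict monotonicity in the rarefaction wave if $M=V_j(\sigma_j)$. Now \eqref{D} gives $D_v(\sigma_0)<0$, a contradiction. Thus $v(M)\ge0$. It remains to prove that
\begin{equation}\label{inter}
M_1(\sigma_1)=M_2(\sigma_2),\qquad\sigma_1\le\sigma_0\le\sigma_2,
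\end{equation}
has exactly one solution $(\sigma_1,\sigma_2)$.

\emph{Step 3. The two curves meet once.} Put $P_j=M_j(\sigma_0)$, and let $\varrho_0(U)$ be the distance from $U$ to $(\sigma_0,0)$. We claim that $P_2$ exists and that
\begin{equation}\label{P}
w(P_2)\le w(P_1),\qquad\zeta(P_2)\ge\zeta(P_1),\qquad\varrho_0(P_2)\le\varrho_0(P_1).
\end{equation}
If $D_u(\sigma_0)=0$, the two radii agree, and the claim follows from $D_v(\sigma_0)\ge0$ and (ii). Otherwise $P_1=(\sigma_0+1,0)$, and at $V_2(\sigma_0)$ we have $\varrho<1$ and $\beta\le0$. Then $P_2$ lies on the arc that begins at $(\sigma_0+\varrho,0)$, and (ii) again proves the claim.

We also have
\begin{equation}\label{outside}
\varrho_0(M_1(\sigma))\ge\varrho_0(P_1)\qquad\text{for }\sigma\le\sigma_0 .
\end{equation}
Indeed, the first component of
\[
F_{\sigma_0}(M_1(\sigma))-c_1(\sigma_0)=\int_\sigma^{\sigma_0}\big(V_1(\sigma')-M_1(\sigma)\big)\,d\sigma'
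\]
is nonnegative.

By Lemma \ref{curves}, the curve $M_2([\sigma_0,\infty))$ is the graph $\zeta=\Gamma(w)$ of a continuous nondecreasing function on $[w(P_2),\infty)$. Extend $\Gamma$ to the left as a constant. Along $M_1$, the function $\zeta-\Gamma(w)$ is continuous and strictly decreasing in $\sigma$. It tends to $+\infty$ as $\sigma\to-\infty$, and by \eqref{P} it is nonpositive at $\sigma_0$. So it has exactly one zero $\sigma_1\le\sigma_0$. This proves uniqueness in \eqref{inter}.

For existence, we must check that $w(M_1(\sigma_1))\ge w(P_2)$. If not, then $\zeta(M_1(\sigma_1))=\zeta(P_2)$. Some point $P=M_1(\sigma)$ with $\sigma_1<\sigma\le\sigma_0$ then has $w(P)=w(P_2)$ and $\zeta(P)<\zeta(P_2)$, so that $0\le v(P)<v(P_2)$. Since $\lambda_1(P)\le\sigma_0$, we have $\lambda_1<\sigma_0$ on the level curve of $w$ between $P$ and $P_2$. Along that arc,
\[
\frac{d\varrho_0^2}{dv}=2b(\sigma_0-\lambda_1)>0 .
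\]
Hence $\varrho_0(P)<\varrho_0(P_2)$, contrary to \eqref{P} and \eqref{outside}.

\emph{Step 4. The entropy inequality.} We use Lax's differentiation along the shock curves \cite{Lax}. For a convex entropy, put
\[
d_j(\sigma)=\sigma\big(\eta(M_j)-\eta(V_j)\big)-q(M_j)+q(V_j).
\]
We need $d_1\ge0$ and $d_2\le0$. Where $M_j=V_j$, we have $d_j=0$. Elsewhere, apart from finitely many points, \eqref{ode} and $(A(V_j)-\sigma)V_j'=0$ give
\[
d_j'=\eta(M_j)-\eta(V_j)-\nabla\eta(M_j)\cdot(M_j-V_j)\le0 .
\]
Since $d_1(\sigma_*)=0$, we get $d_1\ge0$. If $v_2\ge0$, then $d_2=0$ for $\sigma\le\lambda_2(U_2)$, and so $d_2\le0$.

If $v_2<0$, then $\phi=\beta_1-\beta_2<0$ for $\sigma\le\lambda_2(U_2)$. So the domain of $M_2$ begins at a zero $\sigma$ of $\phi$, where $M_2\in\cP_\sigma$. There the jump from $M_2$ to $V_2$ splits into two jumps of the same speed, through the point of $\cS_\sigma\cap\{v\le0\}$ with the same value of $F_\sigma$. These two jumps are mirror images of jumps already treated. Thus $d_2\le0$ at the initial point of the domain, and hence on all of it.
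\end{proof}

\section{Appendix}

We close with two examples on the sharpness of Theorem \ref{main}. The first shows that $o(r^2)$ cannot be replaced by $O(r^2)$ in \eqref{growth}, however small the constant.

\begin{prop}
Let $u_0(x)=-x/T$ with $T>0$, and let $v_0$ be arbitrary. Then \eqref{brio} has no global weak solution with this datum.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(\R)$ be even and nonnegative, with integral one, and let $\Theta'=\chi$. Fix $t_1>T$, and for $y>0$ put $a(t)=y(1-t/t_1)$. In the first component of \eqref{weak}, take $\varphi=\Theta(x)-\Theta(x-a(t))$ for $0\le t\le t_1$, and $\varphi=0$ for $t>t_1$. This function is Lipschitz with compact support, so it is admissible by approximation. Since $\int x\varphi(x,0)\,dx=y^2/2$, we obtain
\[
\frac{y^2}{2T}=\int_0^{t_1}\!\!\int\Big[\big(a'u-\tfrac12|U|^2\big)\chi(x-a)+\tfrac12|U|^2\chi(x)\Big]dx\,dt\le\frac{y^2}{2t_1}+C,
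\]
with $C$ independent of $y$. This is impossible for large $y$.
\end{proof}

For the second example, let $u_0$ be the unit Dirac mass at the origin and let $v_0=0$. Approximate these data by nonnegative mollification. Then $v^\eps=0$, and $u^\eps$ solves the viscous Burgers equation. Hopf's formula \cite{Ho} gives the limit $u=x/t$ for $0<x<\sqrt{2t}$, and $u=0$ elsewhere. Thus $\int u^k\,dx$ is a positive multiple of $t^{(1-k)/2}$. The rate $t^{-1/2}$ is therefore attained by both terms in the second line of \eqref{est}, and $u$ is not in $L^3$ near $t=0$. So the range $p<3$ in Theorem \ref{main} cannot be enlarged.

\end{document}
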